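\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\Box$\end{trivlist}}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator{\Ad}{Ad}
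\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{On Moving Frames, the Schwarzian Action and Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moving frames and Noether's conservation laws produce the extremals of an invariant variational problem, but do not say whether these extremise anything. We settle this question for the Schwarzian action of curves in the flag manifold of an arbitrary $\mathfrak{sl}(2)$-triple in an arbitrary real simple Lie algebra. The action is bounded above on a deformation class of quasi-periodic curves if and only if a Legendre condition and a Jacobi condition hold. The flag manifolds which allow the Legendre condition are exactly those with a $\Theta$-positive structure in the sense of Guichard and Wienhard, so that $\Theta$-positivity has a variational characterisation. In the bounded case we obtain a sharp inequality, with equality only for circles. We also solve the two-point problem. The end frames of any arc without conjugate points are joined by exactly one extremal without conjugate points, and Noether's laws show that it is the global maximiser.
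\end{abstract}

\section{Introduction}
Noether's theorem of 1918 \cite{Noether} turns each symmetry of a variational problem into a conservation law, and moving frames \cite{FelsOlver} give these laws a simple shape. Kogan and Olver \cite{KoganOlver} derived the Euler-Lagrange equations directly in terms of differential invariants. Gon\c calves and Mansfield \cite{GM} showed that for curves the conservation laws read $\mathcal{A}d(\rho)^{-1}\boldsymbol{\upsilon}(I)=\mathbf{c}$, that the Killing form then supplies a first integral, and that for the planar actions of $SL(2)$ the extremals can be recovered from their invariants by quadratures. All of these are statements about critical points. They leave open whether the curves so found are maxima or minima, and whether the functional is bounded at all.

We answer these questions for the basic invariant of \cite{GM}, the Schwarzian derivative, taken as a Lagrangian and generalised to every real simple Lie group $G$. An $\mathfrak{sl}(2)$-triple in the Lie algebra determines a flag manifold $G/P$, a type of curve in it, and a Schwarzian $\sigma$. The Euler-Lagrange equations of $\int\sigma\dx$ and their conservation laws have the same form for all triples, but the global behaviour does not. Our main result, Theorem \ref{main}, says that the action is bounded above on a class of curves with given monodromy exactly when two conditions hold. The first is a Legendre condition on the triple, and the second is a Jacobi condition on the curves. The Legendre condition singles out the $\Theta$-positive structures of Guichard and Wienhard \cite{GW}, which generalise Lusztig's total positivity and underlie higher Teichm\"uller theory. Our second result, Theorem \ref{twopoint}, shows that for arcs the two conditions give existence and uniqueness of the extremal, and that it is the global maximum.

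For $SL(2,\R)$, minus the action is the energy on a coadjoint orbit of the Virasoro group. Its boundedness was studied by Witten \cite{Witten}, the sharp inequality for circle diffeomorphisms is due to Schwartz \cite{Schwartz}, and Balog, Feh\'er and Palla \cite{BFP} determined all orbits with energy bounded below. For a general triple, minus the action is the energy of a classical $W$-algebra \cite{DS,FORTW} with the spin one currents set to zero. Bajnok and N\'ogr\'adi \cite{BN} examined its stable critical points for $SL(3,\R)$ by means of the second variation. In conformal geometry the action is that of Bailey and Eastwood \cite{BE}; see also \cite{DK}. For Lagrangian Grassmannians our inequality is in essence Green's \cite{Green}, and we borrow his Riccati and averaging argument. The frames we use come from \cite{DS,FORTW}, and have been studied geometrically in \cite{MariBeffa,DZ}. The link with the Toda equation is also classical \cite{Kostant,FORTW}. A different functional of positive curves, which is independent of the parametrisation, was introduced in \cite{LTW}. The contributions of the present paper are the classification over all triples, the identification of Legendre's condition with $\Theta$-positivity, and the solution of the two-point problem.

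Section \ref{sec:frames} sets up the frames, relates the Killing form to positivity, and derives the conservation laws. In Section \ref{sec:main} we state and prove the main result. In Section \ref{sec:max} we use the conservation laws to solve the two-point problem, and then write out the results for the classical groups. The projective actions of $SL(2,\R)$ and $SL(2,\mathbb{C})$ serve as a running example.

\subsection{Motivating Example}\label{sec:motiv}
Let $u(x)$ be a regular curve in the real projective line, and consider the Lagrangian
$$\sigma=\{u;x\}=\frac{u_{xxx}}{u_x}-\frac32\frac{u_{xx}^2}{u_x^2}.$$
By the formulae of \cite{GM}, the Euler-Lagrange equation is $\sigma_x=0$, the vector of invariants is $\boldsymbol{\upsilon}(I)=(0,\sigma,-2)^T$, and the Killing form gives the first integral $-8\sigma=c_1^2+4c_2c_3$. The curve $u=\tan x$ is a closed extremal of period $\pi$. It is a global maximum, since every $\pi$-periodic curve which covers the projective line once satisfies \cite{Schwartz}
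$$\int_0^\pi\{u;x\}\dx\le 2\pi .$$

Now let $u$ be complex, replace $SL(2,\R)$ by $SL(2,\mathbb{C})$, and take $\sigma=\mathrm{Re}\{u;x\}$. The Euler-Lagrange equation, the conservation laws and their integration are unchanged in form, and $\tan x$ is still an extremal. However, a unit speed curve with Euclidean curvature $k$ has $\{u;x\}=\mathrm{i}k_x+k^2/2$. On such curves the action is Euler's elastic energy $\frac12\int k^2\dx$, which small ripples make as large as we please.

The two problems are told apart by the Killing form. It is positive on the diagonal matrices of $\mathfrak{sl}(2,\R)$, and indefinite on those of $\mathfrak{sl}(2,\mathbb{C})$. We shall see that a sign condition of this kind decides the matter for every simple group.

\section{Moving Frames, the Killing Form and the Schwarzian Action}\label{sec:frames}
Throughout, $\fg$ is a real simple Lie algebra with Killing form $B$, and $G$ is its connected adjoint group. Standard structure theory may be found in \cite{Knapp}. We fix a non-zero triple in $\fg$,
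$$[h,e]=2e,\qquad [h,f]=-2f,\qquad [e,f]=h,$$
and put $\kappa=B(e,f)=\frac12B(h,h)>0$. Let $\fg_j$ be the eigenspace of $\ad h$ with eigenvalue $j$, and let $X_j$ be the component of $X$ in $\fg_j$. Write
$$\fl=\fg_0,\qquad \fn=\fg_{>0},\qquad \fn^-=\fg_{<0},\qquad \fp=\fl\oplus\fn,\qquad \fp^-=\fl\oplus\fn^-.$$
Let $L$ be the centraliser of $h$ in $G$, and let $N=\exp\fn$, $N^-=\exp\fn^-$ and $P=LN$. A superscript $0$ denotes the identity component of a group.

We use the following facts about $\mathfrak{sl}(2)$-modules. The map $\ad f$ is injective on $\fg_j$ for $j>0$, the map $\ad e$ sends $\fg_j$ onto $\fg_{j+2}$ for $j\ge-1$, and $\fg=\fg^e\oplus[f,\fg]$, where $\fg^e$ is the centraliser of $e$. If $Z$ is the centraliser of the triple in $G$ and $\fz$ is its Lie algebra, then there is an orthogonal decomposition
$$\fl=\fz\oplus\fm,\qquad \fm=[f,\fg_2].$$
Note that $h\in\fm$. For $a\in\fp$ we write $a_0=a^\fz+a^\fm$.

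\subsection{Moving Frames}
\begin{definition}
A \emph{frame} is a smooth map $g$ from an interval to $G$ such that
$$K=g^{-1}g'=f+a,\qquad a(x)\in\fp .$$
Its \emph{curve} is $\gamma(x)=g(x)P$. By a curve in $G/P$ we always mean the curve of a frame.
\end{definition}

Thus $g$ is a left frame, and the right frame of \cite{GM} is $\rho=g^{-1}$. Replacing $g$ by $gk$, with $k(x)\in P$, replaces $K$ by $\Ad(k^{-1})K+k^{-1}k'$. The components of degree $-2$ and $-1$ show that $gk$ is a frame if and only if $k$ takes values in
$$Q=Z\exp(\fg_{\ge2}).$$
If $k=\exp\xi$ and the lowest component of $\xi$ is $\xi_{j+2}$, then the lowest change in $a$ is the addition of $[f,\xi_{j+2}]$ to $a_j$. We can therefore move $a$ into $\fg^e$ one degree at a time, and in only one way. Solving $k'=-a^\fz k$ in $Z$ then removes $a^\fz$. Hence every curve has a \emph{normal frame}, unique up to a constant factor in $Z$, for which
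$$K=f+q,\qquad q(x)\in\fg^e\cap\fn .$$
This is the normal form of \cite{DS,FORTW}.

\begin{definition}
The \emph{Schwarzian} of a curve is $\sigma=-2B(f,q)/\kappa$. A \emph{circle} is a translate by $G$ of the curve $\exp\big(x(f-e)\big)P$.
\end{definition}

A circle has $q=-e$ and $\sigma=2$. It has period $\pi$, because $\exp(\pi(f-e))\in Z$. The Schwarzian can be computed in any frame, as follows.

\begin{lemma}\label{sigmalemma}
For any frame put
\begin{equation}\label{Lambda}
\Lambda=-\kappa^{-1}\big(B(a^\fm,a^\fm)+2B(f,a_2)\big).
\end{equation}
Then $\sigma=\Lambda-\kappa^{-1}B(h,a_0')$. The function $\Lambda$ is unchanged by $g\mapsto gk$ with $k(x)\in Z$. It changes by $-2\kappa^{-1}B(f,\xi_2')$ under $g\mapsto g\exp\xi$ with $\xi(x)\in\fg_{\ge2}$.
\end{lemma}

\begin{proof}
The group $Z$ fixes $f$ and $h$, and $\fz$ is orthogonal to $\fm$. So $\Lambda$ and $B(h,a_0)$ are unchanged when $k(x)\in Z$. Next, $-\kappa\Lambda=B(K,K)-B(a^\fz,a^\fz)$. For $k=\exp\xi$, the element $a_0$ gains $[f,\xi_2]\in\fm$, and $B(K,K)$ gains $2B(K,k'k^{-1})=2B(f,\xi_2')$. Also $B(h,a_0)$ gains $-2B(f,\xi_2)$. Thus $\Lambda-\kappa^{-1}B(h,a_0')$ is the same for all frames of a curve, and in a normal frame it equals $\sigma$.
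\end{proof}

\begin{example}\label{ex}
For $\fg=\mathfrak{sl}(2,\R)$ we have $G/P=\R P^1$, $\fz=0$ and $\fm=\R h$. The normal form of the curve $u(x)$ is $K=f-\frac12\{u;x\}e$, so that $\sigma=\{u;x\}$. For $\mathfrak{sl}(2,\mathbb{C})$, regarded as a real Lie algebra, $\fm=\mathbb{C}h$ and $\sigma=\mathrm{Re}\{u;x\}$.
\end{example}

\subsection{The Killing Form and Positive Triples}
\begin{definition}
The triple is \emph{positive} if $\fg_1=0$ and $B$ is positive definite on $\fm$.
\end{definition}

If $\fg_1=0$ then all eigenvalues of $\ad h$ are even, $Q=ZN$, and $\fg_2$ generates $\fn$. Choose a Cartan involution $\theta$ with $\theta e=-f$ and $\theta h=-h$, which is possible by \cite{Mostow}, and write $\langle X,Y\rangle=-B(X,\theta Y)$ for the associated inner product.

\begin{lemma}\label{cartan}
If the triple is positive, then $\fl=\fz\oplus\fm$ is a Cartan decomposition. Hence $L^0=\exp(\fm)Z^0$, the group $Z\cap L^0=Z^0$ is compact, and $B|_\fm$ makes
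$$\Sigma=L^0/Z^0$$
a complete, simply connected symmetric space of non-positive curvature.
\end{lemma}

\begin{proof}
The involution $\theta$ preserves $\fz$ and $\fm$, and it is $-1$ on $\fm$ because $B$ is positive there. Let $Y\in\fz$ satisfy $\theta Y=-Y$. Then $[Y,\fm]$ lies in $\fm$ and is fixed by $\theta$, so it is zero. Hence $Y$ commutes with $\fg_2=[\fm,e]$ and with $\fg_{-2}=[\fm,f]$. These two spaces generate an ideal, which must be $\fg$, and so $Y=0$. Thus $\theta=1$ on $\fz$. Finally, for $Y\in\fm$ the map $\ad Y$ is symmetric, so $\exp Y$ fixes $f$ only if $[Y,f]=0$, that is, only if $Y=0$.
\end{proof}

We recall the definition of \cite{GW}. Let $\Theta$ be a non-empty set of simple restricted roots, let $P_\Theta$ be the corresponding parabolic subgroup with Levi factor $L_\Theta$, and let $\fa_\Theta$ be the split centre of the Lie algebra of $L_\Theta$. For $\alpha\in\Theta$ let $\fu_\alpha$ be the weight space of $\fa_\Theta$ with weight $\alpha|_{\fa_\Theta}$. Then $G/P_\Theta$ has a \emph{$\Theta$-positive structure} if each $\fu_\alpha$ contains a non-zero closed convex cone which is invariant under $L_\Theta^0$ and contains no line. By \cite[Theorem 1.1]{GW} there are four families:
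\begin{enumerate}
\item the full flag manifolds of the split groups;
\item the Shilov boundaries of the Hermitian groups of tube type;
\item the manifolds of isotropic flags $F_1\subset\dots\subset F_{p-1}$ in $\R^{p,q}$, for $2<p<q$;
\item one flag manifold for each of the real forms of $F_4$, $E_6$, $E_7$ and $E_8$ whose restricted root system is $F_4$.
\end{enumerate}

The triple built in the second half of the next proof is the $\Theta$-principal triple of \cite{GW}, which corresponds to a magical triple of \cite{BCGGO}. We give the argument in order to be independent of the classification.

\begin{proposition}\label{theta}
$G/P_\Theta$ has a $\Theta$-positive structure if and only if $P_\Theta$ is conjugate to the parabolic subgroup $P$ of a positive triple.
\end{proposition}

\begin{proof}
Suppose the triple is positive, and choose simple restricted roots which are non-negative on $h$. Then $P=P_\Theta$ with $\Theta=\{\alpha:\alpha(h)>0\}$. Since $\fg_2$ generates $\fn$, we have $\fg_2=\bigoplus_{\alpha\in\Theta}\fu_\alpha$. Write $e=\sum e_\alpha$. Each $e_\alpha$ is fixed by $Z^0$, and is non-zero because $[\fl,e]=\fg_2$. For $l,l'\in L^0$, write $\theta(l)^{-1}l'\in\exp(Y)Z^0$ with $Y\in\fm$. Then
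$$\langle\Ad(l)e_\alpha,\Ad(l')e_\alpha\rangle=\langle e_\alpha,\exp(\ad Y)e_\alpha\rangle>0 .$$
So the closed convex cone generated by $\Ad(L^0)e_\alpha$ lies in its own dual, and contains no line.

Conversely, suppose the cones are given, and let $\theta$ be a Cartan involution adapted to $P_\Theta$. Averaging over the maximal compact subgroup $C$ of $L_\Theta^0$ gives non-zero $C$-fixed vectors $e_\alpha\in\fu_\alpha$. The element $H_\alpha=-[e_\alpha,\theta e_\alpha]$ of the Levi subalgebra is fixed by $C$ and negated by $\theta$. It is therefore central in that subalgebra, so $H_\alpha\in\fa_\Theta$, and
$$B(H_\alpha,Y)=\alpha(Y)\langle e_\alpha,e_\alpha\rangle,\qquad Y\in\fa_\Theta .$$
For $\beta\ne\alpha$ we have $[\theta e_\alpha,e_\beta]=0$, since $\beta-\alpha$ is not a weight. So $e_\beta$ is a lowest weight vector for the $\mathfrak{sl}(2)$ spanned by $e_\alpha$, $H_\alpha$ and $\theta e_\alpha$, and $\beta(H_\alpha)\le0$. The $H_\alpha$ thus form a basis of $\fa_\Theta$ with pairwise non-positive inner products.

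Let $h\in\fa_\Theta$ satisfy $\alpha(h)=2$ for all $\alpha\in\Theta$. It has positive inner product with each $H_\alpha$, so $h=\sum c_\alpha H_\alpha$ with all $c_\alpha>0$. Put $e=\sum\sqrt{c_\alpha}\,e_\alpha$ and $f=-\theta e$. This is a triple with $\fg_1=0$ and $P=P_\Theta$. It is centralised by $C$, so $\theta=-1$ on $\fm$, and it is positive.
\end{proof}

\subsection{The Action and Noether's Conservation Laws}
The \emph{action} of a frame on $[x_0,x_1]$ is
$$\cA[g]=\int_{x_0}^{x_1}\Lambda\dx .$$
By Lemma \ref{sigmalemma} it differs from $\int\sigma\dx$ by a boundary term, and it depends only on the curve and on the end values $g(x_0)$ and $g(x_1)$. A \emph{deformation} is a family of frames $g_t$, $0\le t\le1$, which is continuous in $t$ together with all $x$-derivatives. It is \emph{interior} if $g_t$ is independent of $t$ outside a compact subinterval of $(x_0,x_1)$. An \emph{extremal} is a frame which is critical for $\cA$ under interior variations.

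We vary a frame by adding a $\fp$-valued function $b$ to $K$ and keeping $g(x_0)$ fixed. To first order, the change in $g(x_1)$ is given by $\delta g(x_1)\,g(x_1)^{-1}=\int\Ad(g)b\dx$.

\begin{lemma}\label{control}
For any open subinterval $J$, the vectors $\int\Ad(g)b\dx$ with $b\in C_c^\infty(J,\fp)$ span $\fg$. Hence $g(x_1)$ can be moved to any nearby point of $G$ by a small $b$ supported in $J$, which depends smoothly on that point and vanishes if the point is $g(x_1)$.
\end{lemma}

\begin{proof}
If $c$ is orthogonal to all these vectors, then $\mu=\Ad(g^{-1})c$ takes values in $\fp^\perp=\fn$ on $J$, and $\mu'=-[K,\mu]$. Suppose that $\mu_j$ is the lowest component not identically zero on $J$. The equation in degree $j-2$ reads $[f,\mu_j]=0$, which is impossible as $j>0$. So $c=0$. The last statement follows from the inverse function theorem.
\end{proof}

\begin{proposition}\label{noether}
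A frame is an extremal if and only if there is a constant $c\in\fg$ such that
\begin{equation}\label{law}
\Ad(g^{-1})c\in f+a^\fm+\fn .
\end{equation}
If this holds for one frame of a curve, it holds for all of them with the same $c$. In a normal frame it is equivalent to $q'=0$, and then
$$\Ad(g)(f+q)=c,\qquad B(c,c)=-\kappa\sigma .$$
\end{proposition}

\begin{proof}
By (\ref{Lambda}), $\delta\cA=-2\kappa^{-1}\int B(f+a^\fm,b)\dx$. By Lemma \ref{control} the Lagrange multiplier rule applies to the constraint on $g(x_1)$. So $g$ is an extremal if and only if, for some $c$, we have $B(f+a^\fm,b)=B(\Ad(g^{-1})c,b)$ for all $b\in\fp$. This is (\ref{law}). The condition is equivariant under $Z$, and under $g\mapsto g\exp\xi$ both sides gain $[f,\xi_2]$ in degree zero.

In a normal frame, (\ref{law}) says that $\Ad(g^{-1})c=K+\nu$ with $\nu(x)\in\fn$. Differentiating gives $q'+\nu'+[K,\nu]=0$. If $\nu_j$ is the lowest component not identically zero, then $q_{j-2}'+[f,\nu_j]=0$. This is impossible because $\fg^e\cap[f,\fg]=0$. So $\nu=0$ and $q'=0$. Conversely, if $q'=0$ then $\Ad(g)K$ is constant. Finally, $B(c,c)=B(K,K)=2B(f,q)$.
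\end{proof}

These are the conservation laws in the form found in \cite{GM}, with $f+q$ as the vector of invariants, and $B(c,c)$ is the first integral obtained there from the Killing form.

\subsection{Conjugate Points}
\begin{definition}
Distinct parameter values $y$ and $z$ are \emph{conjugate} if the flags $\gamma(y)$ and $\gamma(z)$ are not transverse, that is, if
$$\Ad(g(y))\fn\cap\Ad(g(z))\fn\ne0 .$$
A frame is \emph{disconjugate} if it has no pair of conjugate points.
\end{definition}

Let $w=\exp\big(\frac\pi2(f-e)\big)$. Both $\Ad(w)$ and $\Ad(w^{-1})$ send $(e,h,f)$ to $(-f,-h,-e)$. By the Bruhat decomposition, the flags transverse to $w^{-1}P$ form the open cell $N^-P/P$. A translate of this cell is called a \emph{chart}. Thus $y$ and $z$ are not conjugate if and only if $w^{-1}g(y)^{-1}g(z)\in N^-LN$.

\begin{lemma}\label{local}
Given $R$ there is $\eta>0$ with the following property. If $g$ is a continuous, piecewise smooth frame with $|a|\le R$ on $[y,z]$, and $0<z-y<\eta$, then
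$$w^{-1}g(y)^{-1}g(z)\in N^-L^0N .$$
\end{lemma}

\begin{proof}
Put $t=z-y$ and $d=\exp(\frac12(\log t)h)$. The path $F(r)=d\,g(y)^{-1}g(y+tr)\,d^{-1}$ satisfies $F^{-1}F'=f+O(t)$, so $F(1)\to\exp f$ as $t\to0$, uniformly in $g$. A calculation in $SL(2,\R)$ gives $w^{-1}\exp f=\exp(-f)\exp e$, which lies in the open set $N^-L^0N$. It remains to note that $w^{-1}g(y)^{-1}g(z)=d\,w^{-1}F(1)\,d$.
\end{proof}

By continuity, the conclusion of the lemma persists until $z$ reaches the first point conjugate to $y$.

Suppose now that the triple is positive, and that a frame takes values in $N^-L^0N$, say $g=\bar n\,l\,k$. Since $N\subset Q$, the product $\bar nl$ is a frame of the same curve, which we call the \emph{chart frame}. For this frame,
\begin{equation}\label{chart}
\bar n^{-1}\bar n'=v:=\Ad(l)f,\qquad K=f+l^{-1}l' .
\end{equation}
Conversely, any smooth path $l$ in $L^0$ defines a frame through (\ref{chart}). The velocity $v$ depends only on the path $\chi=lZ^0$ in $\Sigma$, and $\chi\mapsto v$ is a local diffeomorphism from $\Sigma$ to $\fg_{-2}$. Lemma \ref{sigmalemma} gives
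\begin{equation}\label{energy}
\cA[g]=-\frac1\kappa\int_{x_0}^{x_1}|\chi'|^2\dx+(\mbox{a term depending only on $g(x_0)$ and $g(x_1)$}).
\end{equation}

\section{Boundedness of the Schwarzian Action}\label{sec:main}
A curve $\gamma:\R\to G/P$ has \emph{monodromy} $M\in G$ if $\gamma(x+\pi)=M\gamma(x)$. Its Schwarzian is then periodic, and we put
$$\cS[\gamma]=\int_0^\pi\sigma\dx .$$
Two such curves lie in the same \emph{class} if they have frames joined by a deformation whose curves all have monodromy $M$. We say that $\gamma$ satisfies the \emph{Jacobi condition} if it has no conjugate points $y<z$ with $z-y<\pi$.

\begin{theorem}\label{main}
Consider any triple in any real simple Lie algebra, and let $\mathcal{C}$ be a class of curves with monodromy $M$.
\begin{enumerate}
\item The action $\cS$ is bounded above on $\mathcal{C}$ if and only if the triple is positive and every curve in $\mathcal{C}$ satisfies the Jacobi condition.
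\item If the triple is positive and $\gamma\in\mathcal{C}$ satisfies the Jacobi condition, then
$$\int_0^\pi\sigma\dx\le2\pi,$$
with equality if and only if $\gamma$ is a circle.
\item If the triple is positive, $M=1$, and one curve in $\mathcal{C}$ satisfies the Jacobi condition, then all do. In particular, the circles are the global maxima of $\cS$ in their class.
\end{enumerate}
\end{theorem}

Together with Proposition \ref{theta}, this gives a variational characterisation of $\Theta$-positivity.

\begin{corollary}
A flag manifold of $G$ has a $\Theta$-positive structure if and only if it is the flag manifold of a triple whose Schwarzian action is bounded above on some class of curves.
\end{corollary}

We first show that the two conditions are necessary, and then prove the inequality.

\subsection{The Legendre Condition}
The perturbations we use preserve the end value of the frame only approximately. The next lemma repairs this.

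\begin{lemma}\label{repair}
Let $g$ be a frame on $[x_0,x_1]$. Let $b_{t,\varepsilon}$, for $0\le t\le1$ and small $\varepsilon>0$, be smooth $\fp$-valued functions supported in a fixed compact subinterval $J$ of $(x_0,x_1)$. Suppose they are continuous in $t$ together with all $x$-derivatives, and that $b_{0,\varepsilon}=0$. Let $g_{t,\varepsilon}$ be the frame given by $K+b_{t,\varepsilon}$ and the initial value $g(x_0)$.

If $g_{t,\varepsilon}(x_1)\to g(x_1)$ uniformly in $t$ as $\varepsilon\to0$, then for small $\varepsilon$ there is an interior deformation from $g$ to a frame with action $\cA[g_{1,\varepsilon}]+o(1)$.
\end{lemma}

\begin{proof}
To the right of $J$ we have $g_{t,\varepsilon}=r_{t,\varepsilon}g$, where $r_{t,\varepsilon}\in G$ is constant in $x$ and tends to $1$ uniformly in $t$. Apply Lemma \ref{control} to $g$, on an interval to the right of $J$ with closure in $(x_0,x_1)$, to move $g(x_1)$ to $r_{t,\varepsilon}^{-1}g(x_1)$. Adding this perturbation to $b_{t,\varepsilon}$ restores the end value. It is continuous in $t$, vanishes for $t=0$, and tends to zero with $\varepsilon$. Its support is disjoint from $J$, so it changes the action by $o(1)$.
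\end{proof}

\begin{theorem}\label{legendre}
If the triple is not positive, then every frame on $[x_0,x_1]$ has interior deformations which make $\cA$ arbitrarily large.
\end{theorem}

\begin{proof}
We take $b_{t,\varepsilon}=k^{-1}k'$, where $k=k_{t,\varepsilon}$ takes values in $P$, equals $1$ outside $J$, and tends uniformly to $1$ as $\varepsilon\to0$. The path $\hat g=g_{t,\varepsilon}k^{-1}$ satisfies $\hat g^{-1}\hat g'=\Ad(k)K$, which tends uniformly to $K$. So the end values converge, and Lemma \ref{repair} applies. Fix a non-zero function $\phi$ supported in $J$, and a constant $\lambda$.

Suppose first that $B$ is not positive definite on $\fm$. Being non-degenerate there, it is negative on some $Y\in\fm$. Take
$$k=\exp\big(\varepsilon t\lambda\phi(x)\sin(x/\varepsilon)Y\big).$$
Then $b_{1,\varepsilon}=(\lambda\phi\cos(x/\varepsilon)+O(\varepsilon))Y$. By (\ref{Lambda}) and the Riemann-Lebesgue lemma,
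$$\cA[g_{1,\varepsilon}]-\cA[g]\longrightarrow-\frac{\lambda^2B(Y,Y)}{2\kappa}\int\phi^2\dx .$$

Suppose next that $\fg_1\ne0$. The form $B(f,[Y,Y'])=B([f,Y],Y')$ is non-degenerate on $\fg_1$, so there are $Y,Y'\in\fg_1$ on which it equals $1$. Take $k=\exp\xi$, where
$$\xi=\sqrt\varepsilon\,t\lambda\phi(x)\big(\cos(x/\varepsilon)Y+\sin(x/\varepsilon)Y'\big).$$
Then $b_{1,\varepsilon}$ lies in $\fn$, and its component of degree $2$ is $-\frac12[\xi,\xi']=-\frac12\lambda^2\phi^2[Y,Y']$. Hence
$$\cA[g_{1,\varepsilon}]-\cA[g]=\frac{\lambda^2}{\kappa}\int\phi^2\dx .$$
In both cases the gain is as large as we please if we choose $\lambda$ large and then $\varepsilon$ small.
\end{proof}

\noindent{\bf Example \ref{ex} (cont.)} \emph{For $\mathfrak{sl}(2,\mathbb{C})$ we may take $Y=\mathrm{i}h$, which produces the ripples of Section \ref{sec:motiv}. Taking $Y=h$ instead shows, for every triple, that the action is never bounded below.}

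\subsection{The Jacobi Condition}
\begin{theorem}\label{jacobi}
Suppose the triple is positive. If a frame on $[x_0,x_1]$ has conjugate points $y<z$ in $(x_0,x_1)$, then it has interior deformations which make $\cA$ arbitrarily large.
\end{theorem}

\begin{proof}
We bend the arc between $y$ and $z$ by a unipotent element which fixes both flags. For $X\in\fg$ put
$$X^y=\Ad(g(y)^{-1})X,\qquad X^z=\Ad(g(z)^{-1})X .$$

\emph{Step 1. There is an $X$ with $X^y,X^z\in\fn$ and $(X^y)_2\ne0$.} By the Bruhat decomposition, $g(y)^{-1}g(z)=p\hat wp'$, where $p,p'\in P$ and $\hat h=\Ad(\hat w)h$ commutes with $h$. The space $\Ad(\hat w)\fn$ is the sum of the positive eigenspaces of $\ad\hat h$, and it meets $\fn$ non-trivially because $y$ and $z$ are conjugate. Since $\fg_2$ generates $\fn$, the map $\ad\hat h$ must have a positive eigenvalue on $\fg_2$. Let $\hat X\in\fg_2$ be an eigenvector for it, and take $X=\Ad(g(y)p)\hat X$.

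\emph{Step 2. After an interior deformation, $B(f,X^y)\ne B(f,X^z)$.} Use Lemma \ref{control} just to the left of $y$ to replace $g(y)$ by $g(y)l$, with $l\in L^0$ near $1$. Use it again just to the right of $y$ to return to the original frame before $z$. This leaves $X^z$ unchanged, keeps $X^y$ in $\fn$, and replaces $B(f,X^y)$ by $B(\Ad(l)f,X^y)$. The orbit map $l\mapsto\Ad(l)f\in\fg_{-2}$ is open and $(X^y)_2\ne0$, so this number is not constant near $l=1$.

\emph{Step 3.} Let $\delta_\varepsilon$ be a non-negative smooth function of integral $1$ supported in $[-\varepsilon,\varepsilon]$, and put
$$b_{t,\varepsilon}=t\lambda\big(\delta_\varepsilon(x-y)X^y-\delta_\varepsilon(x-z)X^z\big).$$
As $\varepsilon\to0$, the frames $g_{t,\varepsilon}$ tend to $g$ before $y$. On $(y,z)$ they tend to $\exp(t\lambda X)g$, because $g(y)\exp(t\lambda X^y)=\exp(t\lambda X)g(y)$. In the same way they tend to $g$ again after $z$. The convergence is uniform in $t$, so Lemma \ref{repair} applies. Since $b_{t,\varepsilon}$ takes values in $\fn$, Equation (\ref{Lambda}) gives
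$$\cA[g_{1,\varepsilon}]-\cA[g]=-\frac{2\lambda}{\kappa}\big(B(f,X^y)-B(f,X^z)\big),$$
and $\lambda$ is an arbitrary real number.
\end{proof}

\subsection{A Comparison with Hill's Equation}
In this subsection the triple is positive. Let $\Pi_j$ be the graded projection of $\fg$ onto $\fg_{\ge2j}$, and define a continuous function on $G$ by
$$D(g)=\prod_{j\ge1}\Big|\det\big(\Pi_j\circ\Ad(g)|_{\fg_{\ge2j}}\big)\Big| .$$
If $g\notin N^-LN$, then $\Ad(g)\fn$ meets $\fn^-$ non-trivially, and the first factor vanishes. If $g=\bar nlk$, then $\bar n$ and $k$ contribute unipotent factors, and $D(g)=D(l)>0$. Along a path $l(x)$ with $l^{-1}l'=a_0$,
\begin{equation}\label{logD}
(\log D(l))'=\sum_{j\ge1}j\,\tr(\ad a_0|_{\fg_{2j}})=\tfrac14B(h,a_0).
\end{equation}
For a frame $g$ and a base point $y$, put
$$\tau_y(x)=D\big(w^{-1}g(y)^{-1}g(x)\big)^{2/\kappa}.$$
For $x>y$, this vanishes exactly when $x$ is conjugate to $y$.

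\begin{proposition}\label{hill}
Suppose that no point of $(y,z)$ is conjugate to $y$. Then on $(y,z)$ the curve has a frame with $K=f+(\tau_y'/\tau_y)h+s$, where $s(x)\in\fm$ is orthogonal to $h$, and
\begin{equation}\label{riccati}
\tau_y''+\frac\sigma2\,\tau_y=-\frac{B(s,s)}{2\kappa}\,\tau_y\le0 .
\end{equation}
\end{proposition}

\begin{proof}
Translate on the left so that $g(y)=w^{-1}$. By Lemma \ref{local} we may pass to the chart frame (\ref{chart}), and then remove $a^\fz$ by a path in $Z^0$. Write $a=\omega h+s$ with $s$ orthogonal to $h$. Equation (\ref{logD}) gives $\tau_y'/\tau_y=B(h,a)/(2\kappa)=\omega$. Lemma \ref{sigmalemma} gives $-\kappa\sigma=2\kappa(\omega^2+\omega')+B(s,s)$, which is (\ref{riccati}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (2), following \cite{Green}. Fix $y$ and let $\omega=\tau_y'/\tau_y$ on $(y,y+\pi)$. For $\psi\in C_c^\infty(y,y+\pi)$, Equation (\ref{riccati}) and an integration by parts give
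$$\int\Big(\psi'^2-\frac\sigma2\psi^2\Big)\dx=\int\Big((\psi'-\omega\psi)^2+\frac{B(s,s)}{2\kappa}\psi^2\Big)\dx .$$
Let $\psi$ tend to $\sin(x-y)$ in $H^1_0$. By Fatou's lemma,
\begin{multline}\label{green}
\frac\pi2-\frac12\int_0^\pi\sigma(x)\sin^2(x-y)\dx\\
\ge\int_y^{y+\pi}\Big(\big(\cot(x-y)-\omega\big)^2+\frac{B(s,s)}{2\kappa}\Big)\sin^2(x-y)\dx\ \ge0 .
\end{multline}
The left-hand side is continuous in $y$, and its integral over $0\le y\le\pi$ is $\frac\pi4(2\pi-\cS[\gamma])$. Hence $\cS[\gamma]\le2\pi$.

If equality holds, then the left-hand side of (\ref{green}) vanishes for every $y$. So on $(y,y+\pi)$ the curve has a frame with $K=f+\cot(x-y)h$. Multiplying this frame by $\exp(\cot(x-y)e)$ gives $K=f-e$. As $y$ is arbitrary and $Z$ fixes $e$, we have $q=-e$ everywhere, and $\gamma$ is a circle. Conversely, a circle has $\cS=2\pi$.

In (1), sufficiency follows from (2). For necessity, suppose that the triple is not positive, or that it is positive and some $\gamma\in\mathcal{C}$ has conjugate points $y<z<y+\pi$. Choose an interval of length $\pi$, containing $y$ and $z$ in its interior in the second case. Theorem \ref{legendre} or Theorem \ref{jacobi} gives interior deformations $g_t$ on this interval which make $\cA$ arbitrarily large. The original frame satisfies $g(x+j\pi)=M^jg(x)k_j(x)$ with $k_j(x)\in Q$, and the same formula extends $g_t$ to $\R$. The resulting curves lie in $\mathcal{C}$. By Lemma \ref{sigmalemma}, $\cS$ changes by the same amount as $\cA$.

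For (3), let $g_t$ be a deformation of closed curves, and let $T$ be the set of $t$ for which the Jacobi condition holds. The set $T$ is open. Indeed, Lemma \ref{local} deals with pairs of points which are close in $\R/\pi\mathbb{Z}$, and the remaining pairs form a compact set.

To see that $T$ is closed, let $t_i\in T$ tend to $t$. Suppose that $g_t$ has a point conjugate to $y$ in $(y,y+\pi)$, and let $z$ be the first, which exists by Lemma \ref{local}. Let $\tau_i$ be the function $\tau_y$ of the frame $g_{t_i}$. By (\ref{riccati}) there is $C>0$, independent of $i$, with $\tau_i''\le C^2\tau_i$ on $(y,y+\pi)$. For a fixed small $\varepsilon$, the maximum principle on $[z-\varepsilon,z+\varepsilon]$ gives
$$\tau_i(z)\ge\frac{\tau_i(z-\varepsilon)+\tau_i(z+\varepsilon)}{2\cosh(C\varepsilon)} .$$
As $i\to\infty$, the left-hand side tends to zero and the right-hand side to a positive number, which is a contradiction. So $T$ is empty or the whole of $[0,1]$.

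Finally, for $0<x<\pi$ the element $\exp(x(f-e))$ comes from the open Bruhat cell of $SL(2,\R)$, and so lies in $NwP$. Hence circles satisfy the Jacobi condition.
\end{proof}

\section{Global Maxima from the Conservation Laws}\label{sec:max}
We now turn to arcs with fixed end values. By Theorems \ref{legendre} and \ref{jacobi}, the action can have a maximum only if the triple is positive and there is no conjugate pair in the interior. From now on the triple is assumed to be positive.

\begin{theorem}\label{twopoint}
Given a disconjugate frame on $[x_0,x_1]$, let $\mathcal{D}$ be the set of all disconjugate frames with the same end values.
\begin{enumerate}
\item A deformation with fixed end values which starts in $\mathcal{D}$ remains in $\mathcal{D}$.
\item $\mathcal{D}$ contains an extremal.
\item If $g_*\in\mathcal{D}$ is an extremal, then $\cA[g]\le\cA[g_*]$ for all $g\in\mathcal{D}$, with equality only if $g$ and $g_*$ have the same curve. In particular, the extremal curve is unique.
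\end{enumerate}
\end{theorem}

The proof needs two lemmas.

\begin{lemma}\label{charts}
A frame on $[x_0,x_1]$ is disconjugate if and only if its curve lies in a chart. A deformation with fixed end values which starts in a chart remains in that chart.
\end{lemma}

\begin{proof}
Suppose the frame is disconjugate, and extend it a little to the left. If $y<x_0$ is close enough to $x_0$, then $y$ is not conjugate to any point of $[x_0,x_1]$. This follows from Lemma \ref{local} for points near $x_0$, and from compactness for the others. So the curve lies in the chart of flags transverse to $\gamma(y)$.

Next let $g_t$ have fixed end values, with $g_0$ in a chart. After a left translation, $g_0$ takes values in $N^-L^0N$. The set of $t$ for which $g_t$ does so is open. Since $\cA[g_t]$ is continuous in $t$, Equation (\ref{energy}) bounds $\int|\chi_t'|^2\dx$ on this set. So $\chi_t$ stays in a compact subset of $\Sigma$, and by (\ref{chart}) $\bar n_t$ stays in a compact subset of $N^-$. The set is therefore closed as well, which proves the second statement.

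Finally, suppose the curve lies in a chart, and extend the frame a little at both ends within that chart. By the second statement and (\ref{energy}), the action is bounded above on the interior deformations of the extended frame. By Theorem \ref{jacobi} there is no conjugate pair in $[x_0,x_1]$.
\end{proof}

\begin{lemma}\label{convex}
The function $V(lZ^0)=B(e,\Ad(l)f)$ is convex along the geodesics of $\Sigma$.
\end{lemma}

\begin{proof}
The function $V$ is invariant under the left action of $Z^0$, and $V(lZ^0)=\langle f,\Ad(l)f\rangle$. Let $\fa$ be a maximal abelian subspace of $\fm$, and let $f=\sum f_\beta$ be the decomposition of $f$ into weight vectors for $\fa$. The restriction of $V$ to the flat $\exp(\fa)Z^0$ is
$$F(A)=\sum_\beta\exp(\beta(A))\,\langle f_\beta,f_\beta\rangle,\qquad A\in\fa .$$
This is convex, and it is invariant under the Weyl group of $(\fl,\fa)$.

At a regular point $\exp(A)Z^0$, the Hessian of a $Z^0$-invariant function is block diagonal with respect to the root decomposition of the tangent space. On $\fa$ it is the Hessian of $F$. On the subspace belonging to a root $\alpha$, it is multiplication by
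$$\coth(\alpha(A))\,\mathrm{d}F_A(\alpha^\sharp),$$
where $\alpha^\sharp\in\fa$ is dual to $\alpha$. As $F$ is convex and symmetric about the wall $\alpha=0$, this number is non-negative. The $Z^0$-orbits of such points are dense in $\Sigma$, so the Hessian of $V$ is non-negative everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twopoint}]
Part (1) follows from Lemma \ref{charts}.

For (2), we may assume that the given frame takes values in $N^-L^0N$. Minimise $\int|\chi'|^2\dx$ among the $H^1$ paths in $\Sigma$ which have the given end points, and for which the solution $\bar n$ of (\ref{chart}) has the given end values. A minimising sequence has a subsequence which converges weakly and uniformly. The constraint on $\bar n(x_1)$ survives uniform convergence, so there is a minimiser.

The constraint is a $C^1$ submersion. Indeed, its derivative is $\int\Ad(\bar n)\delta v\dx$, where $\delta v$ is an arbitrary $\fg_{-2}$-valued function in $H_0^1$. If $\lambda\in\fn$ is orthogonal to the image, then $\mu=\Ad(\bar n^{-1})\lambda$ has $\mu_2=0$. We also have $\mu_j'=-[v,\mu_{j+2}]$, and $\ad v$ is injective on $\fn$. So $\mu_j=0$ for all $j>0$, and $\lambda\in\fn\cap\fp^-=0$.

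By the multiplier rule, the minimiser is a weak solution of an equation $\nabla_x\chi'=W(\chi,\bar n)$ with $W$ smooth. Together with (\ref{chart}), this shows that it is smooth. Since $Z^0$ and $N$ are connected, it comes from a frame $g_*=\bar nlk$ with the given end values. By (\ref{energy}), $g_*$ maximises $\cA$ among the frames in $N^-L^0N$ with these end values, so it is an extremal. It is disconjugate by Lemma \ref{charts}.

For (3), we choose a chart in which the conservation law becomes a convex Toda equation. By Proposition \ref{noether}, $g_*$ extends to the left as an extremal. Extend $g$ to the left by the same arc, obtaining a piecewise smooth frame. As in Lemma \ref{charts}, choose $y<x_0$ which is not conjugate to any later point, for either frame. Translate so that $g_*(y)=w^{-1}$. By Lemma \ref{local}, both frames take values in $N^-L^0N$ on $[x_0,x_1]$. Let $\chi_*$ and $\chi$ be their paths in $\Sigma$.

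Let $c$ be the constant in the conservation law (\ref{law}) for $g_*$. Evaluating the law at $y$ gives
$$c\in\Ad(w^{-1})(f+\fp)=-e+\fp^- .$$
Let $\bar nl$ be the chart frame of $g_*$, and put $\mu=\Ad(\bar n^{-1})c$. Then $\mu_2=-e$. The law (\ref{law}) for the chart frame gives $\mu_0=\Ad(l)a^\fm$. The component of degree zero of $\mu'=-[v,\mu]$ is therefore
\begin{equation}\label{toda}
\big(\Ad(l)a^\fm\big)'=[v,e].
\end{equation}

Now consider the functional
$$E[\chi]=\int_{x_0}^{x_1}\big(|\chi'|^2+2V(\chi)\big)\dx$$
on paths with fixed end points, with no constraint on $\bar n$. A variation $\delta l=Yl$, with $Y(x)\in\fl$, gives $\delta(l^{-1}l')=\Ad(l^{-1})Y'$ and $\delta v=[Y,v]$. Hence
$$\delta E=2\int\Big(B\big(\Ad(l)a^\fm,Y'\big)+B\big([v,e],Y\big)\Big)\dx ,$$
and (\ref{toda}) says that $\chi_*$ is a critical point of $E$.

For each $x$, join $\chi_*(x)$ to $\chi(x)$ by the geodesic $\chi_t(x)$, $0\le t\le1$, and let $d(x)$ be its length. The curvature of $\Sigma$ is non-positive and $V$ is convex, so the second variation formula gives
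$$\frac{\mathrm{d}^2}{\mathrm{d}t^2}E[\chi_t]\ge2\int|\nabla_x\partial_t\chi_t|^2\dx\ge2\int d'^2\dx .$$
Therefore $E[\chi]-E[\chi_*]\ge\int d'^2\dx$.

By (\ref{chart}), $v$ is the derivative of $(\log\bar n)_{-2}$. So $\int V\dx=B(e,\int v\dx)$ depends only on the end values of the frame, and is the same for $g$ and $g_*$. Equation (\ref{energy}) now gives
$$\cA[g_*]-\cA[g]=\frac1\kappa\big(E[\chi]-E[\chi_*]\big)\ge\frac1\kappa\int_{x_0}^{x_1}d'^2\dx .$$
Since $d(x_0)=0$, equality of the actions forces $\chi=\chi_*$, and then the curves coincide.
\end{proof}

\begin{remark}
If $g\in\mathcal{D}$ agrees with $g_*$ near both ends, then Theorem \ref{twopoint} and Proposition \ref{noether} give
$$\int_{x_0}^{x_1}\sigma\dx\le-\frac{B(c,c)}{\kappa}\,(x_1-x_0).$$
So the first integral which \cite{GM} obtains from the Killing form is the sharp bound for the action.
\end{remark}

The theorem also parametrises the disconjugate extremals. Let $\mathcal{U}$ be the set of constants $q\in\fg^e\cap\fn$ for which $\exp(x(f+q))$ is disconjugate on $[0,1]$. For $q\in\mathcal{U}$, write $w^{-1}\exp(f+q)=\bar nlk$ with $l\in L^0$.

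\begin{corollary}\label{bijection}
The map $q\mapsto lZ^0$ is a bijection from $\mathcal{U}$ to $\Sigma$.
\end{corollary}

\begin{proof}
Given $l\in L^0$, take the frame $w^{-1}\exp(xf)$ on $[0,\frac12]$, and continue it within $N^-L^0N$ so that its $L^0$-factor at $x=1$ is $l$. No point is conjugate to $0$, so the frame is disconjugate by Lemma \ref{charts}. Theorem \ref{twopoint} gives a disconjugate extremal with the same end values. This extremal has a normal frame $w^{-1}k_0\exp(x(f+q))$ with $k_0\in N$, which differs from it by a path in $Z^0N$. Since $w^{-1}k_0w\in N^-$, the image of $q$ is $lZ^0$.

Suppose that $q$ and $\tilde q$ have the same image. Then for some $k_0\in N$, the frames $\exp(x(f+q))$ and $k_0\exp(x(f+\tilde q))$ have end values which differ by right factors in the connected group $Z^0N$. By Theorem \ref{twopoint} they have the same curve. Both are normal frames, so $k_0\in Z\cap N=\{1\}$, and $q=\tilde q$.
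\end{proof}

\subsection{Results for the Classical Groups}
If a frame has $a_0=0$, then $\sigma=-B(K,K)/\kappa$. For the groups below this equals $-\tr(K^2)/\tr(ef)$ in the defining representation.

\subsubsection{$\mathbf{SL(n)}$}
For the principal triple, the curves are the osculating flags of the projective curves defined by equations
$$\psi^{(n)}+u_2\psi^{(n-2)}+\dots+u_n\psi=0 .$$
The companion matrix gives $\sigma=12u_2/(n(n^2-1))$. For closed curves in the class of the rational normal curve, Theorem \ref{main} reads
$$\int_0^\pi u_2\dx\le\frac{\pi\,n(n^2-1)}{6}.$$
Here $\Sigma=\R_{>0}^{n-1}$, and Corollary \ref{bijection} takes the following form. Let $\psi_j$ be the solution whose only non-zero initial value is $\psi_j^{(n-j)}(0)=1$. Then the absolute values at $x=1$ of the Wronskians of $\psi_1,\dots,\psi_j$, for $j=1,\dots,n-1$, can be prescribed as arbitrary positive numbers. They determine a unique equation with constant coefficients which has no conjugate points on $[0,1]$.

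\subsubsection{$\mathbf{Sp(2n)}$}
For the positive triple of the Lagrangian Grassmannian, the curves are given by systems $\psi''+U\psi=0$ with $U$ a symmetric matrix, and $\sigma=\frac2n\tr U$. Conjugate points have their usual meaning, and part (2) of Theorem \ref{main} is the inequality $\int_0^\pi\tr U\dx\le n\pi$ which underlies \cite{Green}. If the velocity of the curve is instead an indefinite quadratic form, then $\fz$ is not compact. By Lemma \ref{cartan} the triple is not positive, and the action is unbounded above on every class.

\subsubsection{$\mathbf{SO(p,q)}$}
Let $2\le p<q$, and let $(\ ,\ )$ be the form on $\R^{p,q}$, with $p$ plus signs. Take the triple for which $\R^{p,q}$ is the sum of an irreducible module of signature $(p,p-1)$ and a negative definite trivial module. Then
$$\fl=\R^{p-1}\oplus\mathfrak{so}(1,q-p+1),\qquad \fz=\mathfrak{so}(q-p+1),$$
and the triple is positive. Applying a normal frame to a highest weight vector gives a curve $\mathbf{y}$ whose derivatives of order less than $p-1$ span the isotropic flag $\gamma$. We scale it so that $(\mathbf{y}^{(p-1)},\mathbf{y}^{(p-1)})=1$.

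Give $\mathrm{d}/\mathrm{d}x$ weight $1$, and give the component of degree $j$ of the normal form weight $1+j/2$. Then $(\mathbf{y}^{(p)},\mathbf{y}^{(p)})$ has weight $2$, so it is linear in the component of degree $2$. It is also invariant under $O(q-p+1)$, so it is a multiple of $\sigma$. On a circle, $\mathbf{y}$ has frequencies $0,\pm2,\dots,\pm2(p-1)$, and $(\mathbf{y}^{(p)},\mathbf{y}^{(p)})=4\sum_{j<p}j^2$. Theorem \ref{main} therefore gives
$$\int_0^\pi\big(\mathbf{y}^{(p)},\mathbf{y}^{(p)}\big)\dx\le\frac{2\pi}{3}\,p(p-1)(2p-1)$$
for all closed curves in the class of the circles, with equality only for circles.

For $p=2$ this is a sharp bound for the action of \cite{BE} on closed timelike curves in the Einstein universe. For curves in a Riemannian conformal sphere of dimension at least two, $\fm$ contains rotations, and the same action is unbounded above on every class.

\section{Conclusion}
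The conservation laws of \cite{GM} have the same form for every simple group and every triple, while the variational problems behind them fall into two kinds. If the triple is not positive, the Schwarzian action is unbounded above and below on every class. If it is positive, which requires a $\Theta$-positive flag manifold, then conjugate points are the only obstruction to an upper bound. The conservation laws then do more than integrate the Euler-Lagrange equations, since they also prove that a disconjugate extremal is the global maximum.

For a general monodromy we have characterised the bounded classes and bounded their action by $2\pi$. We have not listed the monodromies for which such classes exist, nor computed the supremum on classes other than that of the circles.

\end{document}
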